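\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of cutoff for spin systems\\ on dynamical percolation}
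\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Glauber dynamics for a nearest-neighbour spin system on the $d$-dimensional torus of side-length $N$, whose edges open and close according to subcritical dynamical percolation of speed $\lambda$. Stauffer and Vavtar showed that for small $\lambda$ the mixing time has order $\frac{\log N}{\lambda}$, and that there is cutoff if $\lambda\to0$ as $N\to\infty$. We give a short proof of their theorem, in which a union bound over paths replaces the renormalization. A change of measure then locates the mixing time at $\frac{d}{2\lambda}\log N+O(\frac1\lambda)$. In particular, cutoff also holds for fixed small $\lambda$, a case they left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $d\geq1$, $p\in(0,1)$ and a finite set $S$ of spin values. For $N\geq3$, let $V=\T_N^d=(\Z/N\Z)^d$ and let $E$ be its set of $dN^d$ nearest-neighbour edges. Each edge $e$ carries a symmetric potential $\Phi_e=\Phi_e^{(N)}:S\times S\to\R$. Given $\lambda>0$, the \textit{spin system on dynamical percolation} is the Markov chain $(\sigma_t,\eta_t)_{t\geq0}$ on $S^V\times\{0,1\}^E$ with two kinds of transitions:
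\begin{itemize}
\item[(i)] at rate $\lambda$, each edge $e$ replaces $\eta_t(e)$ by an independent $\Ber(p)$ variable, where $1$ stands for \textit{open} and $0$ for \textit{closed};
\item[(ii)] at rate $1$, each site $x$ draws a new spin, choosing $s\in S$ with probability proportional to
$$\exp\Big(-\sum_{y:xy\in E}\eta_t(xy)\,\Phi_{xy}(s,\sigma_t(y))\Big).$$
\end{itemize}
The chain is irreducible, and we denote its invariant measure by $\pi$. The environment $(\eta_t)_{t\geq0}$ evolves autonomously, so its marginal under $\pi$ is Bernoulli bond percolation $\P_p$. We write $p_c(d)$ for the critical probability of bond percolation on $\Z^d$.

\paragraph{Mixing time and main result.}
Let $\Prm^t_{\sigma,\zeta}$ be the law at time $t$ of the chain started from $(\sigma,\zeta)$, and put
$$\Delta_N(t)~:=~\max_{\sigma,\zeta}\|\Prm^t_{\sigma,\zeta}-\pi\|_\TV,\qquad t_\mix^{(N)}(\kappa)~:=~\inf\{t\geq0:\Delta_N(t)\leq\kappa\}.$$
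The function $\Delta_N$ is non-increasing. There is \textit{cutoff} if $t_\mix^{(N)}(\kappa)/t_\mix^{(N)}(1-\kappa)\to1$ for every $\kappa\in(0,1)$. Writing $t_\mix^{(N)}=t_\mix^{(N)}(1/4)$, a positive sequence $w_N=o(t_\mix^{(N)})$ is a \textit{window} if
$$\lim_{\gamma\to\infty}\liminf_{N\to\infty}\Delta_N\big(t_\mix^{(N)}-\gamma w_N\big)=1,\qquad \lim_{\gamma\to\infty}\limsup_{N\to\infty}\Delta_N\big(t_\mix^{(N)}+\gamma w_N\big)=0.$$

By \textit{Glauber dynamics on} a subgraph $F$ of the torus we mean the chain on $S^{V(F)}$ given by (ii), with the edges of $F$ always open and all other edges always closed. Let $h_\kappa(a)$ be the supremum of its $\kappa$-mixing time over all $N$ and all connected $F$ with at most $a$ sites. Our only hypothesis on the potentials is that of Stauffer and Vavtar \cite{SV}:
\begin{equation}\label{eq:hyp}
h_\kappa(a)~<~\infty\qquad\text{for all }\kappa\in(0,1/2)\text{ and }a>0.
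\end{equation}

\begin{theorem}\label{thm}
Let $d\geq1$ and $p<p_c(d)$, and assume \eqref{eq:hyp}. There is $\lambda_0>0$ for which the following hold.
\begin{itemize}
\item[(a)] For each $\kappa\in(0,1)$ there are $C_\kappa$ and $N_0$ such that, for all $\lambda\leq\lambda_0$ and $N\geq N_0$,
$$\Big|t_\mix^{(N)}(\kappa)-\frac{d}{2\lambda}\log N\Big|~\leq~\frac{C_\kappa}{\lambda}.$$
\item[(b)] Along any sequence of speeds $\lambda_N\in(0,\lambda_0]$ there is cutoff with window $1/\lambda_N$. Every window $w_N$ satisfies $\liminf_N\lambda_Nw_N>0$.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{SV}, which bounds $t_\mix^{(N)}(\kappa)$ above and below by constant multiples of $\lambda^{-1}\log N$ and gives cutoff when $\lambda_N\to0$. Taking $\lambda_N$ constant in (b) answers the question, raised in \cite{SV}, of cutoff at a fixed small speed.

\begin{remark}
The window is stated in \cite{SV} as $o(\log N)$. The argument there gives $o(\lambda_N^{-1}\log N)$, which is $o(\log N)$ in the time unit $1/\lambda_N$ of the environment. Part (b) settles both readings. The window $1/\lambda_N$ is always $o(\lambda_N^{-1}\log N)$, and it is literally $o(\log N)$ if $\lambda_N\log N\to\infty$. For all other sequences, (b) shows that no window of size $o(\log N)$ exists, so the literal reading is false for them.
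\end{remark}

We also recover the second theorem of \cite{SV}. Let $t_\mix^{\mathrm{sta},(N)}(\kappa)$ be the mixing time when $\eta_0\sim\P_p$ and the maximum is taken over $\sigma_0$ only.

\begin{theorem}\label{thm:sta}
Under the assumptions of Theorem \ref{thm}, for all $\kappa\in(0,1)$ and $C^\star>0$ there are $\lambda_0>0$ and $N_0$ such that $t_\mix^{\mathrm{sta},(N)}(\kappa)\leq C^\star\lambda^{-1}\log N$ whenever $\lambda\leq\lambda_0$ and $N\geq N_0$.
\end{theorem}

\paragraph{Discussion of the proof.}
The lower bound comes from counting open edges. For the upper bound we borrow two ideas from \cite{SV}. Time is cut into intervals of length $\varepsilon/\lambda$, and in each interval the torus splits into the clusters of \textit{ajar} edges, those that are open at some moment of it. Moreover, the spins on a small cluster equilibrate before its edges change. In \cite{SV} one lets $\varepsilon\to0$ with $\lambda$, controls a weighted count of disagreements inside space-time boxes, and compares the bad boxes with independent percolation. None of these steps is needed here.

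We keep $\varepsilon$ fixed. When $\lambda$ is small, most clusters forget their initial spins during an interval, and the past can affect the present only through a path of clusters that fail to forget. Consecutive intervals are strongly dependent. However, for a constant $m$, we can bound what happens in one interval conditionally on everything $m$ or more intervals earlier. The probability of a path is then at most the $m$-th root of the product of these bounds. Exponential tails remain summable after taking an $m$-th root, so a union bound over paths suffices (Lemma \ref{lem:decay}). This already gives what is proved in \cite{SV} about the mixing time from above; see Remark \ref{rem:short}.

For the sharp window, note that computing the final state backwards requires looking at a typical edge only for a time of order $1/\lambda$. An edge inspected back to time $s$ contributes $O(e^{-2\lambda s})$ to the relative entropy between the two relevant laws, and summing over the edges produces the location $\frac{d}{2\lambda}\log N$.

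\paragraph{Related works.}
Dynamical percolation goes back to H\"aggstr\"om, Peres and Steif \cite{HPS}, and random walk on it to Peres, Stauffer and Steif \cite{PSS}. The only earlier treatment of the present model that we know of is \cite{SV}.

Tracing dependence backwards in time is the idea behind coupling from the past \cite{PW} and the information percolation of Lubetzky and Sly \cite{LS}. The closest construction to ours is that of Ganguly and Seo \cite{GS}, who explore the history of the random-cluster dynamics through a dependent sequence of subcritical percolations. Where those works estimate an $L^2$ distance, we use relative entropy. Our Lemma \ref{lem:entropy} is a version, for Markov paths revealed backwards, of the entropic bound for explorations due to Dewan and Muirhead \cite{DM}, which extends an inequality of O'Donnell and Servedio \cite{OS}. Splitting a dependent sequence into residue classes is a classical device, used for instance by Hoeffding \cite{Hoe}.

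\section{Preliminaries}\label{sec:prelim}

This section contains the lower bound and the standard tools used for the upper bound. We write $\dist$ for the $\ell^\infty$-distance on the torus, and $\sigma(B)$ for the restriction of $\sigma$ to $B\subseteq V$. An edge \textit{touches} $B$ if it has at least one endpoint in $B$.

\paragraph{The lower bound.}
The following is the usual argument for the hypercube (see \cite{LP}). For $\gamma\in\R$ and a standard Gaussian variable $Z$, let
$$s_N(\gamma):=\frac1\lambda\Big(\frac d2\log N+\gamma\Big),\qquad b(\gamma):=e^{-\gamma}\sqrt{\frac{dp}{1-p}},\qquad \psi(\gamma):=\Prm\big(|Z|\leq b(\gamma)/2\big).$$
Then $\psi>0$, and $\psi(\gamma)\to1$ as $\gamma\to-\infty$.

\begin{lemma}\label{lem:lower}
For each $\gamma\in\R$, we have $\liminf_{N\to\infty}\inf_{\lambda>0}\Delta_N(s_N(\gamma))\geq\psi(\gamma)$.
\end{lemma}

\begin{proof}
Start with every edge closed. The number $W$ of open edges at time $s_N(\gamma)$ is binomial with parameters $|E|$ and $p(1-e^{-\gamma}N^{-d/2})$, whatever the value of $\lambda$. Under $\pi$, it is binomial with parameters $|E|$ and $p$. By the central limit theorem, $\widehat W:=(W-p|E|)/\sqrt{p(1-p)|E|}$ converges in law to $Z-b(\gamma)$ in the first case and to $Z$ in the second. The difference between the two probabilities of $\{\widehat W\leq-b(\gamma)/2\}$ therefore tends to $\psi(\gamma)$.
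\end{proof}

\paragraph{Two standard results.}
For $q<p_c(d)$, the $\P_q$-probability that the origin of $\Z^d$ is joined by an open path to the boundary of $[-r,r]^d$ decays exponentially in $r$ \cite{Men,AB}; a short proof is in \cite{DT}. For $1\leq r\leq N/2$, a ball of radius $r-1$ in the torus is a copy of a box of $\Z^d$, and no two sites are at distance greater than $N/2$. Hence there are $C_0,c>0$, depending only on $d$ and $q$, such that for all $N$, $x\in V$ and $r\geq0$,
\begin{equation}\label{eq:sharp}
\P_q\big(x\text{ is connected to some }y\text{ with }\dist(x,y)\geq r\big)~\leq~C_0e^{-cr}.
\end{equation}
We also use Pinsker's inequality: if $\Q$ is a probability measure with expectation $\EE$, and $L>0$ satisfies $\EE[L]=1$, then every event $A$ satisfies
\begin{equation}\label{eq:pinsker}
\big|\EE[L\1_A]-\Q(A)\big|~\leq~\Big(\tfrac12\EE[-\log L]\Big)^{1/2}.
\end{equation}

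\paragraph{Doeblin's splitting.}
For a stochastic matrix $K$ on a finite ordered set $\Omega$, let
$$\underline K(\xi):=\min_{\sigma\in\Omega}K(\sigma,\xi),\qquad\delta(K):=1-\sum_{\xi\in\Omega}\underline K(\xi).$$
Given $\sigma\in\Omega$, cut $[0,\delta(K))$ into consecutive intervals of lengths $K(\sigma,\xi)-\underline K(\xi)$, and cut $[\delta(K),1)$ into consecutive intervals of lengths $\underline K(\xi)$, in both cases labelled by $\xi\in\Omega$. Let $\varphi_K(\sigma,u)$ be the label of the interval containing $u$. If $U$ is uniform on $[0,1)$, then $\varphi_K(\sigma,U)$ has law $K(\sigma,\cdot)$, and it does not depend on $\sigma$ when $U\geq\delta(K)$.

For any probability measure $\nu$ on $\Omega$, we have $\nu(\xi)-\underline K(\xi)\leq\sum_\sigma(\nu(\xi)-K(\sigma,\xi))^+$. Summing over $\xi$ gives
\begin{equation}\label{eq:doeblin}
\delta(K)~\leq~\sum_{\sigma\in\Omega}\|K(\sigma,\cdot)-\nu\|_\TV.
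\end{equation}

\section{Proof of Theorems \ref{thm} and \ref{thm:sta}}\label{sec:proof}

From now on $p<p_c(d)$ and \eqref{eq:hyp} holds. The upper bound takes the following form.

\begin{proposition}\label{prop}
There are $C=C(d,p)$ and $\lambda_0>0$ such that, for all $\lambda\leq\lambda_0$, $N\geq3$ and $t\geq0$,
$$\Delta_N(t)~\leq~CN^{d/2}e^{-\lambda t}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
The proposition says that $\Delta_N(s_N(\gamma))\leq Ce^{-\gamma}$. Together with Lemma \ref{lem:lower}, this gives (a) for any $C_\kappa>0$ with $Ce^{-C_\kappa}\leq\kappa<\psi(-C_\kappa)$. Cutoff follows from (a). Since
$$s_N(\gamma-C_{1/4})~\leq~t_\mix^{(N)}+\gamma/\lambda_N~\leq~s_N(\gamma+C_{1/4})$$
for all $\gamma\in\R$ and large $N$, the same two bounds show that $1/\lambda_N$ is a window.

Finally, suppose that $\lambda_Nw_N\to0$ along a subsequence. For every $\gamma>0$, we eventually have $t_\mix^{(N)}+\gamma w_N\leq s_N(C_{1/4}+1)$ along it. Thus $\limsup_N\Delta_N(t_\mix^{(N)}+\gamma w_N)\geq\psi(C_{1/4}+1)>0$ for every $\gamma$, and $w_N$ is not a window.
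\end{proof}

In Section \ref{sec:coupling} we couple all initial spin configurations and define a backward exploration. In Section \ref{sec:decay} we show that the exploration dies out quickly and deduce Theorem \ref{thm:sta}. Proposition \ref{prop} is proved in Section \ref{sec:entropy}.

\subsection{Construction of the coupling}\label{sec:coupling}

Fix $q\in(p,p_c(d))$, and let $C_0,c$ be as in \eqref{eq:sharp}. Put $\varepsilon:=(q-p)/2$ and $p_*:=\min\{p,1-p\}$, and fix an integer $m\geq2$ with
\begin{equation}\label{eq:m}
e^{-(m-1)\varepsilon}~\leq~\min\{\varepsilon,p_*/2\}.
\end{equation}
These constants depend only on $d$ and $p$. Let $t_k:=k\varepsilon/\lambda$ and $\I_k:=[t_{k-1},t_k]$. An edge is \textit{ajar} in $\I_k$ if it is open at some time of $\I_k$. The vertex sets of the connected components formed by these edges are the \textit{$k$-clusters}, and $\C_k(x)$ is the one containing $x$.

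Condition on the whole path of the environment. The spins then form a time-inhomogeneous Markov chain. Edges between different $k$-clusters are closed throughout $\I_k$, so the transition matrix from time $t_{k-1}$ to time $t_k$ is a tensor product, over the $k$-clusters $\C$, of stochastic matrices $K_{k,\C}$ on $S^\C$.

Fix orderings of $V$ and of each $S^\C$. Let $U=(U_{k,x})_{k\geq1,x\in V}$ be i.i.d.\ uniform variables on $[0,1)$, independent of the environment and of $\sigma_0$. For each $k$-cluster $\C$, set
$$\sigma_{t_k}(\C)~:=~\varphi_{K_{k,\C}}\big(\sigma_{t_{k-1}}(\C),U_{k,\min\C}\big).$$
This constructs $(\sigma_{t_k},\eta_{t_k})_{k\geq0}$ with the correct law, simultaneously for all $\sigma_0$. We allow $\sigma_0$ to be random and correlated with $\eta_0$.

We say that $\C$ \textit{remembers} if $U_{k,\min\C}<\delta(K_{k,\C})$. If it does not, then $\sigma_{t_k}(\C)$ does not depend on $\sigma_{t_{k-1}}$. The construction is local in the following sense.
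\begin{itemize}
\item[(L)] The paths during $\I_k$ of the edges touching a set $\C$ determine whether $\C$ is a $k$-cluster and, if it is, the matrix $K_{k,\C}$.
\end{itemize}

Now fix $n\geq m$ and explore backwards from time $t_n$. Let $B_n:=V$. For $k=n-1,\ldots,m$, let
\begin{center}
$B_k$ be the union of the $k$-clusters that meet\\ some remembering $(k+1)$-cluster contained in $B_{k+1}$.
\end{center}
Then $\sigma_{t_{k+1}}(B_{k+1})$ depends on $\sigma_{t_k}$ only through $\sigma_{t_k}(B_k)$. Consequently,
\begin{equation}\label{eq:coalesce}
\text{on }\{B_m=\emptyset\},\text{ the state }X:=(\sigma_{t_n},\eta_{t_n})\text{ is the same for every }\sigma_0.
\end{equation}
We write $\Q$ for the law of $((\eta_t)_{t\geq0},U)$ when $\eta_0\sim\P_p$, and $\EE$ for its expectation.

\subsection{Decay of the explored set}\label{sec:decay}

Let $M:=\sum_{z\in\Z^d}(C_0e^{-c\|z\|_\infty})^{1/m}$, which is finite and depends only on $d$ and $p$.

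\begin{lemma}\label{lem:decay}
For each $\theta\in(0,1)$ there is $\lambda_0>0$ such that, for all $\lambda\leq\lambda_0$, $N\geq3$ and $m\leq k\leq n$,
$$\EE|B_k|~\leq~MN^d\theta^{n-k}.$$
\end{lemma}

\begin{proof}
By dominated convergence, we can fix $\rho>0$ with
\begin{equation}\label{eq:rho}
\sum_{z\in\Z^d}\min\big\{C_0e^{-c\|z\|_\infty},\rho\big\}^{1/m}~\leq~\theta.
\end{equation}
Let $\F_j$ be generated by $(\eta_t)_{t\leq t_j}$ and $(U_{i,x})_{i\leq j,x\in V}$.

\medskip\noindent\textit{Step 1: one interval.}
Let $j\geq m$. An edge that is ajar in $\I_j$ is open at time $t_{j-1}$ or changes state during $\I_j$. So, given $\F_{j-m}$, the edges are ajar independently, each with probability at most $p+e^{-(m-1)\varepsilon}+\varepsilon\leq q$. By \eqref{eq:sharp},
\begin{equation}\label{eq:reach}
\Q\big(\C_j(x)\text{ contains a site at distance}\geq r\text{ from }x\,\big|\,\F_{j-m}\big)~\leq~C_0e^{-cr}.
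\end{equation}
We claim that for $\lambda$ small enough, uniformly in $N$, $j$ and $x$,
\begin{equation}\label{eq:remember}
\Q\big(\C_j(x)\text{ remembers}\,\big|\,\F_{j-m}\big)~\leq~\rho.
\end{equation}

Take an integer $r\geq1$ and $\kappa\in(0,1/2)$, put $a:=(2r+1)^d$ and $T:=h_\kappa(a)+1$, and suppose that $T\leq\varepsilon/\lambda$. Outside an event of conditional probability at most $C_0e^{-cr}+da\lambda T$, the cluster $\C=\C_j(x)$ lies in the ball of radius $r$ around $x$, and none of the at most $da$ edges inside this ball changes state during $[t_{j-1},t_{j-1}+T]$.

In that case, the spins on $\C$ spend this period running independent Glauber dynamics on at most $a$ fixed connected graphs, each with at most $a$ sites. From any starting point, their law at time $t_{j-1}+T$ is within $a\kappa$ in total variation of the product of the invariant measures. Running on until $t_j$ cannot increase this distance, so all rows of $K_{j,\C}$ are within $a\kappa$ of one probability measure. By \eqref{eq:doeblin}, $\delta(K_{j,\C})\leq|S|^aa\kappa$.

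The variables $U_{j,\cdot}$ are independent of the environment and of $\F_{j-m}$, so the left side of \eqref{eq:remember} is at most
$$C_0e^{-cr}+|S|^aa\kappa+da\lambda T.$$
Choosing first $r$, then $\kappa$ and then $\lambda_0$ makes each term at most $\rho/3$ and proves the claim.

\medskip\noindent\textit{Step 2: a union bound over paths.}
If $y\in B_k$, there are sites $x_n,x_{n-1},\ldots,x_k$ and $x_{k-1}=y$ for which all of the events
$$A_k:=\{x_{k-1}\in\C_k(x_k)\},\qquad A_j:=\{x_{j-1}\in\C_j(x_j),\ \C_j(x_j)\text{ remembers}\},\quad k<j\leq n,$$
occur. Fix such a sequence of sites. We have $A_j\in\F_j$, and Step 1 gives $\Q(A_j\,|\,\F_{j-m})\leq\beta_j$, where
$$\beta_k:=C_0e^{-c\,\dist(x_k,x_{k-1})},\qquad \beta_j:=\min\big\{C_0e^{-c\,\dist(x_j,x_{j-1})},\rho\big\},\quad k<j\leq n.$$
Split $\{k,\ldots,n\}$ into its $m$ residue classes modulo $m$, some possibly empty. For each class $R$, successive conditioning gives
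$$\Q\Big(\bigcap_{j=k}^nA_j\Big)~\leq~\Q\Big(\bigcap_{j\in R}A_j\Big)~\leq~\prod_{j\in R}\beta_j.$$
Multiplying these $m$ inequalities, we get $\Q(\bigcap_jA_j)\leq\prod_j\beta_j^{1/m}$. Now sum over $x_{k-1},x_k,\ldots,x_n$, in this order. The first sum contributes at most $M$, each of the next $n-k$ contributes at most $\theta$ by \eqref{eq:rho}, and the last contributes $N^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sta}]
Let $\eta_0\sim\P_p$. Use the same environment and the same $U$ for an arbitrary $\sigma_0$ and for $\sigma_0'\sim\pi(\cdot\,|\,\eta_0)$. The second chain is stationary. By \eqref{eq:coalesce} and Lemma \ref{lem:decay}, the first is at time $t_n$ within $\Q(B_m\neq\emptyset)\leq MN^d\theta^{n-m}$ of $\pi$. Take $\theta=e^{-2d\varepsilon/C^\star}$ and $n=\lfloor C^\star\varepsilon^{-1}\log N\rfloor$. Then $t_n\leq C^\star\lambda^{-1}\log N$, and the bound is at most $M\theta^{-m-1}N^{-d}$, which tends to $0$.
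\end{proof}

\begin{remark}\label{rem:short}
Let $t_\mix^{\mathrm{env}}$ denote the mixing time of the environment alone. At time $t_\mix^{\mathrm{env}}(\kappa/2)$, the law of the chain is within $\kappa/2$ of a law with environment marginal $\P_p$: keep the conditional law of the spins and replace the marginal. The proof above applies to any such initial law. Hence, for each $C^\star>0$, small $\lambda$ and large $N$,
$$t_\mix^{(N)}(\kappa)~\leq~t_\mix^{\mathrm{env}}(\kappa/2)+C^\star\lambda^{-1}\log N.$$
This is the bound from which \cite{SV} deduces the order of the mixing time and cutoff for $\lambda_N\to0$. The next subsection is needed only for the sharper conclusions of Theorem \ref{thm}.
\end{remark}

\subsection{Changing the initial environment}\label{sec:entropy}

For each edge $e$, let
$$\tau_e~:=~\min\{t_{k-1}:m\leq k\leq n,\ e\text{ touches }B_k\}$$
be the earliest time at which the exploration inspects $e$. It is well defined because $B_n=V$. For a deterministic $u\in\{t_{m-1},\ldots,t_{n-1}\}^E$, let $\G_u$ be generated by $U$ and the paths $(\eta_t(e))_{t\geq u_e}$, $e\in E$. For $\Gamma\subseteq S^V\times\{0,1\}^E$, let $D_\Gamma:=\{B_m=\emptyset,\,X\in\Gamma\}$. By \eqref{eq:coalesce}, this event does not involve $\sigma_0$. Writing $\tau=(\tau_e)_{e\in E}$, we have
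\begin{equation}\label{eq:stopping}
\{\tau=u\}\in\G_u\qquad\text{and}\qquad D_\Gamma\cap\{\tau=u\}\in\G_u.
\end{equation}
To see this, take a realization with $\tau=u$, and alter the path of each edge $e$ arbitrarily before time $u_e$. Every edge touching the original $B_k$ has $u_e\leq t_{k-1}$. So, by (L), each $k$-cluster contained in the original $B_k$ is still a $k$-cluster and has the same matrix. By downward induction on $k$, the sets $B_k$ are unchanged. Hence so is $\tau$, and so is $X$ if $B_m=\emptyset$.

Let $\Q_\zeta$ be the law of $((\eta_t)_{t\geq0},U)$ when $\eta_0=\zeta$.

\begin{lemma}\label{lem:entropy}
For every $\zeta\in\{0,1\}^E$ and every $\Gamma$,
$$\big|\Q_\zeta(D_\Gamma)-\Q(D_\Gamma)\big|~\leq~\frac1{p_*}\Big(\frac12\sum_{e\in E}\EE\big[e^{-2\lambda\tau_e}\big]\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Under $\Q_\zeta$, the variable $\eta_s(e)$ equals $\zeta(e)$ if $e$ has not been refreshed by time $s$, and is $\Ber(p)$ otherwise. By the Markov property, the law of $(\eta_t(e))_{t\geq s}$ under $\Q_\zeta$ therefore has density
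$$\ell_e(s)~:=~1+e^{-\lambda s}\bigg(\frac{\1\{\eta_s(e)=\zeta(e)\}}{\P_p(\eta(e)=\zeta(e))}-1\bigg)$$
with respect to its law under $\Q$. Since $\tau_e\geq t_{m-1}$, condition \eqref{eq:m} gives
\begin{equation}\label{eq:ell}
|\ell_e(\tau_e)-1|~\leq~e^{-\lambda\tau_e}/p_*~\leq~1/2.
\end{equation}

The edges are independent, so on $\G_u$ the density of $\Q_\zeta$ with respect to $\Q$ is $\prod_e\ell_e(u_e)$. Put $L:=\prod_e\ell_e(\tau_e)$. Using \eqref{eq:stopping} and summing over the finitely many $u$, we obtain
$$\EE[L]=1\qquad\text{and}\qquad\Q_\zeta(D_\Gamma)=\EE[L\1_{D_\Gamma}].$$
Now consider the law in which a single edge $e$ starts from $\zeta(e)$ and all other edges are stationary. Its density on $\G_u$ is $\ell_e(u_e)$, so the same summation gives $\EE[\ell_e(\tau_e)]=1$.

Since $-\log(1+v)\leq-v+v^2$ for $|v|\leq1/2$, it follows from this and \eqref{eq:ell} that
$$\EE[-\log L]~\leq~\sum_{e\in E}\EE\big[(\ell_e(\tau_e)-1)^2\big]~\leq~\frac1{p_*^2}\sum_{e\in E}\EE\big[e^{-2\lambda\tau_e}\big].$$
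The lemma now follows from \eqref{eq:pinsker}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Take $\lambda_0$ from Lemma \ref{lem:decay} with $\theta=e^{-2\varepsilon}/2$. Fix $n\geq m$ and write $z:=N^de^{-2\lambda t_n}$. The lemma then reads $\EE|B_k|\leq Mz\,2^{k-n}e^{2\varepsilon k}$. In particular,
$$\Q(B_m\neq\emptyset)~\leq~Me^{2\varepsilon m}z.$$
If $\tau_e=t_{k-1}$, then $e$ is one of the at most $2d|B_k|$ edges touching $B_k$. Therefore
$$\sum_{e\in E}\EE\big[e^{-2\lambda\tau_e}\big]~\leq~\sum_{k=m}^n2d\,\EE|B_k|\,e^{-2\varepsilon(k-1)}~\leq~4dMe^{2\varepsilon}z.$$

Fix $\sigma$, $\zeta$ and $\Gamma$. Starting the chain from $\pi$ shows that $\pi(\Gamma)\leq\Q(D_\Gamma)+\Q(B_m\neq\emptyset)$. Starting it from $(\sigma,\zeta)$ shows that $\Prm^{t_n}_{\sigma,\zeta}(\Gamma)\geq\Q_\zeta(D_\Gamma)$. By Lemma \ref{lem:entropy} and the two estimates above,
$$\pi(\Gamma)-\Prm^{t_n}_{\sigma,\zeta}(\Gamma)~\leq~\Q(B_m\neq\emptyset)+\Q(D_\Gamma)-\Q_\zeta(D_\Gamma)~\leq~C_1(z+\sqrt z)$$
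for some $C_1=C_1(d,p)\geq1$. Maximizing over $\sigma,\zeta,\Gamma$, and using $\Delta_N\leq1$ when $z>1$, we get
$$\Delta_N(t_n)~\leq~2C_1\sqrt z~=~2C_1N^{d/2}e^{-\lambda t_n}.$$
By monotonicity of $\Delta_N$, the proposition holds for all $t\geq t_m$ as soon as $C\geq2C_1e^\varepsilon$. For $t<t_m$ it is trivial if $C\geq e^{m\varepsilon}$.
\end{proof}

\end{document}
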